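\documentclass[a4paper,12pt,intlimits,oneside]{amsart}
\usepackage{amsfonts,amsmath,amssymb,enumerate}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Rn}{\mathbb R^n}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fR}{\mathfrak R}
\newcommand{\fM}{\mathfrak M}
\newcommand{\Lc}{L^2_{c,0}}
\newcommand{\co}[1]{\langle #1,\psi_\lambda\rangle}

\begin{document}

\title[Bilinear decompositions of commutators]{A short proof of the bilinear
decompositions of commutators of singular integral operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be a Calder\'on-Zygmund operator, or any linear operator in the class
$\mathcal K$ of L.~D.~Ky. Ky proved that
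$$[b,T](f)=\fR(f,b)+T(\fS(f,b)),$$
where $\fR$ and $\fS$ are bounded bilinear operators from
$H^1(\Rn)\times BMO(\Rn)$ into $L^1(\Rn)$ and $\fS$ is independent of $T$. He
also proved a two-sided version for sublinear $T$. We give a short proof of
both theorems, for the same class $\mathcal K$ and the same operator $\fS$. It
rests on one estimate: if $a$ is an atom related to a cube $Q$, then
$(b-b_Q)a+\fS(a,b)$ lies in $H^1(\Rn)$ with norm at most $C\|b\|_{BMO}$. This
follows from Parseval's identity and the inequalities of H\"older and
John-Nirenberg. We use neither the decomposition of a product into paraproducts
nor any wavelet characterization of $H^1$, $BMO$ or $L^p$, $p\neq2$.
\end{abstract}

\maketitle

\section{Introduction}

For $b\in BMO(\Rn)$ and a Calder\'on-Zygmund operator $T$, the commutator
$$[b,T](f)=bT(f)-T(bf)$$
is bounded on $L^p(\Rn)$, $1<p<\infty$, by the theorem of Coifman, Rochberg and
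Weiss \cite{CRW}. The usual substitutes at $p=1$ both fail: in general $[b,T]$
is not of weak type $(1,1)$ \cite{Pe}, and it does not send $H^1(\Rn)$ to
$L^1(\Rn)$ \cite{HST}. Ky \cite{Ky} isolated the obstruction. He exhibited a
bounded bilinear operator $\fS:H^1\times BMO\to L^1$ such that, for every linear
$T$ in a wide class $\mathcal K$,
\begin{equation}\label{intro}
[b,T](f)=\fR(f,b)+T(\fS(f,b)),
\end{equation}
with $\fR=\fR_T$ bounded and bilinear from $H^1\times BMO$ to $L^1$. For
sublinear $T\in\mathcal K$ a two-sided inequality replaces \eqref{intro}. From
these decompositions he deduced the weak type $(H^1,L^1)$ estimates, and he
identified the largest subspace $H^1_b$ of $H^1$ which all commutators of
Calder\'on-Zygmund operators with $b$ send to $L^1$.

The proof in \cite{Ky} starts from the theorem of Bonami, Grellier and Ky
\cite{BGK}, which splits the product $bf$ into four bilinear terms. One of them
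is $-\fS(f,b)$, and the other three are estimated one at a time in Hardy
spaces. This calls on the $L^2\times L^2\to H^1$ paraproduct estimates of
Dobyinsky \cite{Do}, the wavelet characterization of $H^1$, and an atomic
decomposition adapted to the wavelet basis. A finite version of that
decomposition is then proved in \cite{Ky}. The later variants known to us, such
as \cite{Ky15,BJXYZ,ZFC}, also go through a paraproduct decomposition.

The purpose of this paper is to show that the three other terms need never be
introduced. Let $a$ be an atom related to a cube $Q$, and put
$$h=(b-b_Q)a+\fS(a,b).$$
Then $[b,T](a)-T(\fS(a,b))=(b-b_Q)Ta-Th$. The first term on the right is
integrable by the definition of $\mathcal K$, so the point is that $h\in H^1$.
Now $\fS$ is local, it obeys a H\"older inequality like the pointwise product,
and by Parseval's identity its integral is minus that of the product. So when
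the wavelets occurring in $a$ are no larger than $Q$, the function $h$ is just a
multiple of an $L^{4/3}$-atom. Larger wavelets contribute a rapidly convergent
series of such atoms.

Several ingredients come from earlier work. Removing the diagonal terms of a
product to restore cancellation is the renormalization of Dobyinsky and Meyer
(see \cite{Do,BGK}). Subtracting $b_Q$ on an atom is the device of
\cite{Pe,BIJZ}. The value of $\int\fS(f,b)$, and the fact that $\fS(a,b)\in L^q$
for wavelet atoms and $1<q<2$, are noted in \cite[Remark 4.1 and Lemma 2.1]{Ky},
where they serve other purposes. For wavelet atoms, the bound for $h$ is also a
consequence of the estimates of \cite{BGK}. Our summation over scales is the
molecular argument of \cite{CW,TW}, and Lemma \ref{seminorm} is a theorem of
Meda, Sj\"ogren and Vallarino \cite{MSV}. What we add is the direct proof of the
bound for $h$, and the observation that this bound is enough. No result of
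\cite{Ky} or \cite{BGK} is used. We do not revisit the further estimates of
\cite{Ky} with values in $h^1$ or $H^1$.

Section 2 lists the classical facts that we need, and Section 3 states the
theorems. The bound for $h$ is proved in Section 4. Section 5 treats the space
$H^1_b$. The decomposition theorems are proved in Section 6; their whole proof
consists of Subsection \ref{key} and that section. Section 7 compares the
possible definitions of the commutator on $H^1$.

All function spaces are over $\Rn$, and cubes have sides parallel to the axes.
We write $tQ$ for the concentric dilate of a cube $Q$, and $b_Q$ for the mean of
$b$ on $Q$. Constants $C$ may depend on $n$, on the wavelet basis and on $T$, but
not on functions or cubes.

\section{Preliminaries and notation}

\subsection{Function spaces}
The grand maximal function of a tempered distribution $f$ is
$$\fM f(x)=\sup_{\phi}\ \sup_{|y-x|<t}|f*\phi_t(y)|,\qquad
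\phi_t=t^{-n}\phi(\cdot/t),$$
where $\phi$ runs over the Schwartz functions with
$|\phi(x)|+|\nabla\phi(x)|\le(1+|x|^2)^{-n-1}$. The Hardy space $H^1$ is normed
by $\|f\|_{H^1}=\|\fM f\|_{L^1}$. It is a Banach space, continuously embedded in
$L^1$. We put $\|b\|_{BMO}=\sup_Q|Q|^{-1}\int_Q|b-b_Q|$.

As in \cite{BGK,Ky}, an \emph{atom} related to $Q$ is a function $a$ supported
in $Q$ with $\int a=0$ and $\|a\|_{L^2}\le|Q|^{-1/2}$. The multiples of atoms
form the space $\Lc$ of compactly supported $L^2$ functions with integral zero,
which is dense in $H^1$. We use three textbook inequalities (see \cite{CW} or
\cite[Chapters III and IV]{St}). The John-Nirenberg inequality gives, for
$1\le p\le 4$ and $t\ge1$,
\begin{equation}\label{JN}
\|b-b_Q\|_{L^p(tQ)}\le C(1+\log t)\,|tQ|^{1/p}\|b\|_{BMO}.
\end{equation}
If $u\in L^{4/3}$ is supported in $Q$ and $\int u=0$, then
\begin{equation}\label{qatom}
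\|u\|_{H^1}\le C|Q|^{1/4}\|u\|_{L^{4/3}}.
\end{equation}
Finally, Fefferman's inequality states that
\begin{equation}\label{Feff}
\Big|\int fg\Big|\le C\|f\|_{H^1}\|g\|_{BMO},\qquad f\in\Lc,\ g\in BMO.
\end{equation}

\subsection{Wavelets}
Fix an orthonormal basis $\{\psi_\lambda\}$ of $L^2$ made of real, compactly
supported $C^1$ wavelets \cite{Dau,Me}. Here $\lambda=(I,\sigma)$, where $I$ is
a dyadic cube and $\sigma$ takes $2^n-1$ values. Let $\ell_\lambda$ be the side
length of $I$ and $J_\lambda=mI$, where $m>1$ is a constant of the basis. Besides
the fact that they form an orthonormal basis, we need only that
\begin{equation}\label{wav}
\operatorname{supp}\psi_\lambda\subset J_\lambda,\quad \int\psi_\lambda=0,\quad
\|\psi_\lambda\|_{L^\infty}+\ell_\lambda\|\nabla\psi_\lambda\|_{L^\infty}
\le C|J_\lambda|^{-1/2}.
\end{equation}

\section{The decomposition theorems}

Ky's bilinear operator is
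$$\fS(f,b)=-\sum_\lambda\co f\co b\,\psi_\lambda^2 .$$
We shall see that the series converges absolutely in $L^1$ and that
\begin{equation}\label{Sbound}
\|\fS(f,b)\|_{L^1}\le C\|f\|_{H^1}\|b\|_{BMO}.
\end{equation}

\subsection{The operators and their commutators}\label{defs}
An operator $T$ is \emph{sublinear} if
$|T(\alpha f+\beta g)(x)|\le|\alpha||Tf(x)|+|\beta||Tg(x)|$. An operator of two
arguments is \emph{subbilinear} if it is sublinear in each. The class
$\mathcal K$ consists of the sublinear operators $T$ which are bounded from $H^1$
to $L^1$ and satisfy
\begin{equation}\label{K}
\|(b-b_Q)Ta\|_{L^1}\le C\|b\|_{BMO}
\end{equation}
for all $b\in BMO$ and all atoms $a$ related to $Q$.

So that $T(\fS(f,b))$ has a meaning, $T$ is understood to be defined on $L^1$,
with measurable values that are finite almost everywhere. No continuity on $L^1$
is assumed. When $T$ is linear, $T(b(x)f-g)(x)$ stands for $b(x)Tf(x)-Tg(x)$.
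When $T$ is only sublinear, it is understood to be defined and sublinear at each
point $x$; since only its modulus matters, we replace it by $|T|$. The function
$x\mapsto T(b(x)f-g)(x)$ is then measurable, because $c\mapsto T(cf-g)(x)$ is
continuous for almost every $x$.

If $f\in\Lc$, then $bf\in L^1$, and the commutator is
\begin{equation}\label{lit}
[b,T](f)(x)=T\big((b(x)-b)f\big)(x).
\end{equation}
For general $f\in H^1$ the product $bf$ need not be locally integrable, and the
commutator is reached by density, as in the proof in \cite{Ky}. To be explicit,
take $f_k\in\Lc$ tending to $f$ in $H^1$, and set
\begin{equation}\label{ext}
[b,T](f)(x)=\lim_{k\to\infty}T\big((b(x)-b)f_k+\fS(f-f_k,b)\big)(x)
\quad\text{in measure}.
\end{equation}
We shall prove that this limit exists and does not depend on $(f_k)$. For
$f\in\Lc$, the choice $f_k=f$ gives back \eqref{lit}.

The term $\fS(f-f_k,b)$ tends to $0$ in $L^1$. It is present only so that no
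hypothesis has to be added to the definition of $\mathcal K$. If $T$ is of weak
type $(1,1)$, as Calder\'on-Zygmund operators and $\fM$ are, this term can be
deleted, and \eqref{ext} is the ordinary extension of \eqref{lit} by continuity.
See also Section 7.

\subsection{Statements}
The following are Theorems 3.1 and 3.2 of \cite{Ky}.

\begin{Theorem}[Subbilinear decomposition]\label{sub}
To each $T\in\mathcal K$ corresponds a bounded subbilinear operator
$\fR:H^1\times BMO\to L^1$ for which
$$|T(\fS(f,b))|-\fR(f,b)\le|[b,T](f)|\le\fR(f,b)+|T(\fS(f,b))|$$
whenever $f\in H^1$ and $b\in BMO$.
\end{Theorem}

\begin{Theorem}[Bilinear decomposition]\label{bil}
To each linear $T\in\mathcal K$ corresponds a bounded bilinear operator
$\fR:H^1\times BMO\to L^1$ for which
$$[b,T](f)=\fR(f,b)+T(\fS(f,b))$$
whenever $f\in H^1$ and $b\in BMO$.
\end{Theorem}

Theorem \ref{sub} and \eqref{Sbound} give the weak type estimate at once.

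\begin{Corollary}\label{weak}
If $T\in\mathcal K$ is of weak type $(1,1)$, then
$$\|[b,T](f)\|_{L^{1,\infty}}\le C\|f\|_{H^1}\|b\|_{BMO}.$$
\end{Corollary}

\section{The class $\mathcal K$ and the operator $\fS$}

\subsection{Examples}\label{examples}
We recall the standard reason why Calder\'on-Zygmund operators and $\fM$ belong
to $\mathcal K$; this is needed only in Section 5. Such an operator is bounded on
$L^2$ and from $H^1$ to $L^1$. If $a$ is an atom related to a cube $Q$ with
center $x_Q$ and side $\ell$, then for some $\delta\in(0,1]$
$$|Ta(x)|\le C\ell^\delta|x-x_Q|^{-n-\delta},\qquad x\notin2\sqrt n\,Q .$$
Use the Cauchy-Schwarz inequality and \eqref{JN} on $2\sqrt n\,Q$, and
\eqref{JN} on the dyadic shells around it. This bounds the left side of
\eqref{K} by $C\|b\|_{BMO}\sum_{k\ge0}(k+1)2^{-k\delta}$. Many more examples are
listed in \cite[Section 4]{Ky}.

\subsection{The operator $\fS$ on atoms}\label{key}
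We begin with a local square function bound. It is a familiar one, and the usual
device of squaring and ordering the scales reduces it to Bessel's inequality.

\begin{Lemma}\label{square}
For $b\in BMO$ and a cube $R$, let
$G_R=\sum_{J_\lambda\subset R}|\co b|^2\psi_\lambda^2$. Then
$$\|G_R^{1/2}\|_{L^4}\le C|R|^{1/4}\|b\|_{BMO}.$$
\end{Lemma}

\begin{proof}
Assume $\|b\|_{BMO}\le1$. If $J_\lambda\subset R$, then
$\co b=\co{(b-b_R)\chi_R}$. So Bessel's inequality and \eqref{JN} give, for
every cube $R$,
\begin{equation}\label{Bessel}
\int G_R=\sum_{J_\lambda\subset R}|\co b|^2\le C|R|.
\end{equation}
Expand $G_R^2$ as a sum over pairs $(\lambda,\mu)$. At the cost of a factor $2$
we may keep only those with $\ell_\mu\le\ell_\lambda$, and then
$\psi_\lambda\psi_\mu\ne0$ forces $J_\mu\subset3J_\lambda$. Since
$\psi_\lambda^2\le C|J_\lambda|^{-1}$, two applications of \eqref{Bessel} yield
$$\int G_R^2\le2\sum_{J_\lambda\subset R}|\co b|^2\int\psi_\lambda^2\,G_{3J_\lambda}
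\le C\sum_{J_\lambda\subset R}|\co b|^2\le C|R|.\qedhere$$
\end{proof}

\begin{Proposition}\label{main}
Let $b\in BMO$ and let $a$ be an atom related to $Q$. Then
\begin{equation}\label{first}
\sum_\lambda|\co a\co b|\le C\|b\|_{BMO},
\end{equation}
so that the series $\fS(a,b)$ converges absolutely in $L^1$, and
\begin{equation}\label{second}
\|(b-b_Q)a+\fS(a,b)\|_{H^1}\le C\|b\|_{BMO}.
\end{equation}
\end{Proposition}

\begin{proof}
Assume $\|b\|_{BMO}\le1$, and let $\ell$ be the side of $Q$. Only the indices
$\lambda$ for which $J_\lambda$ meets $Q$ occur in the expansion of $a$. Put such
an index in $\Lambda_0$ if $\ell_\lambda\le\ell$, and in $\Lambda_k$, $k\ge1$, if
$2^{k-1}\ell<\ell_\lambda\le2^k\ell$. Then, in $L^2$,
$$a=\sum_{k\ge0}a_k,\qquad a_k=\sum_{\lambda\in\Lambda_k}\co a\psi_\lambda .$$
For $\lambda\in\Lambda_k$ we have $J_\lambda\subset Q_k:=2^k(2m+1)Q$. Moreover,
\begin{equation}\label{ak}
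\|a_k\|_{L^2}\le C2^{-k}|Q_k|^{-1/2}.
\end{equation}
For $k=0$ this is Bessel's inequality. For $k\ge1$ the set $\Lambda_k$ has at
most $C$ elements. Since $\int a=0$ and $\|a\|_{L^1}\le1$, each of them satisfies
$|\co a|\le C\ell\|\nabla\psi_\lambda\|_{L^\infty}\le C2^{-k}|Q_k|^{-1/2}$.

By the Cauchy-Schwarz inequality,
$$v_k:=\sum_{\lambda\in\Lambda_k}|\co a\co b|\,\psi_\lambda^2
\le\Big(\sum_{\lambda\in\Lambda_k}|\co a|^2\psi_\lambda^2\Big)^{1/2}G_{Q_k}^{1/2}.$$
The first factor has $L^2$ norm $\|a_k\|_{L^2}$. H\"older's inequality, Lemma
\ref{square} and \eqref{ak} therefore give
$\|v_k\|_{L^{4/3}}\le C2^{-k}|Q_k|^{-1/4}$. As $v_k$ is supported in $Q_k$, it
follows that $\int v_k\le C2^{-k}$. Summing over $k$ proves \eqref{first}.

Now let $h_k=(b-b_Q)a_k+\fS(a_k,b)$, which is supported in $Q_k$. We have
$|\fS(a_k,b)|\le v_k$, and $\|b-b_Q\|_{L^4(Q_k)}\le C(k+1)|Q_k|^{1/4}$ by
\eqref{JN}. Hence
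$$\|h_k\|_{L^{4/3}}\le C(k+1)2^{-k}|Q_k|^{-1/4}.$$
Parseval's identity for $a_k$ and $(b-b_Q)\chi_{Q_k}$ reads
$$\int(b-b_Q)a_k=\sum_{\lambda\in\Lambda_k}\co a\co b=-\int\fS(a_k,b),$$
that is, $\int h_k=0$. By \eqref{qatom}, $\|h_k\|_{H^1}\le C(k+1)2^{-k}$, so
$\sum h_k$ converges absolutely in $H^1$. The same series converges to
$(b-b_Q)a+\fS(a,b)$ in $L^1_{\rm loc}$, by \eqref{first} and because
$b\in L^2_{\rm loc}$. This proves \eqref{second}.
\end{proof}

\section{The space $H^1_b$}

For non-constant $b\in BMO$, Ky defines $H^1_b$ as the set of $f\in H^1$ with
$[b,\fM](f)\in L^1$, normed by
$\|f\|_{H^1_b}=\|f\|_{H^1}\|b\|_{BMO}+\|[b,\fM](f)\|_{L^1}$. For completeness we
recall how his description of this space follows from Theorem \ref{sub}.

Let $\mathcal R_1,\dots,\mathcal R_n$ be the Riesz transforms. A function
$g\in L^1$ belongs to $H^1$ exactly when all the $\mathcal R_jg$ are integrable,
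and then $\|g\|_{H^1}\approx\|g\|_{L^1}+\sum_j\|\mathcal R_jg\|_{L^1}$
\cite{FS,St}. Here $\mathcal R_jg$ may be read as a pointwise principal value:
if that is integrable, the truncated integrals converge to it in $L^1$ \cite{CC}.

\begin{Theorem}\label{space}
Let $b\in BMO$ be non-constant. For $f\in H^1$,
$$f\in H^1_b\iff\fS(f,b)\in H^1\iff[b,\mathcal R_j](f)\in L^1\ \ (1\le j\le n),$$
and $\|f\|_{H^1_b}\approx\|f\|_{H^1}\|b\|_{BMO}+\|\fS(f,b)\|_{H^1}$. For every
$T\in\mathcal K$, the commutator $[b,T]$ is bounded from $H^1_b$ to $L^1$. Thus
$H^1_b$ is the largest subspace of $H^1$ which the commutators of $b$ with all
Calder\'on-Zygmund operators send to $L^1$.
\end{Theorem}

\begin{proof}
Let $T\in\mathcal K$. By Theorem \ref{sub}, the quantities $\|[b,T](f)\|_{L^1}$
and $\|T(\fS(f,b))\|_{L^1}$ are finite together, and they differ by at most
$C\|f\|_{H^1}\|b\|_{BMO}$. Taking $T=\fM$ gives the first equivalence and the
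norm estimate. Taking $T=\mathcal R_j$ gives the second equivalence. For general
$T$, use $\|T(\fS(f,b))\|_{L^1}\le C\|\fS(f,b)\|_{H^1}$.
\end{proof}

\section{Proof of Theorem \ref{sub} and Theorem \ref{bil}}

To pass from atoms to $H^1$ we use the following form of a theorem of
\cite{MSV}. Its proof is the classical computation of the dual of an atomic space
\cite{CW}, combined with the Hahn-Banach theorem; compare \cite{MM}.

\begin{Lemma}\label{seminorm}
Let $N$ be a seminorm on $\Lc$ with $N(a)\le A$ for all atoms $a$. Then
$N(f)\le CA\|f\|_{H^1}$ for all $f\in\Lc$.
\end{Lemma}

\begin{proof}
Given $f$, choose a linear form $L$ on $\Lc$ with $|L|\le N$ and $L(f)=N(f)$. On
the Hilbert space of $L^2$ functions supported in a cube $Q$ and of integral
zero, $L$ has norm at most $A|Q|^{1/2}$. So it is integration against an element
$g^Q$ of that space, with $\|g^Q\|_{L^2}\le A|Q|^{1/2}$. If $Q\subset Q'$, then
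$g^{Q'}-g^Q$ is constant on $Q$. Hence there is $g\in L^2_{\rm loc}$ such that
$g-g_Q=g^Q$ on every $Q$. Then $\|g\|_{BMO}\le A$, and
$N(f)=\int fg\le CA\|f\|_{H^1}$ by \eqref{Feff}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sub} and Theorem \ref{bil}]
Fix $b\in BMO$. By \eqref{first} and Lemma \ref{seminorm},
$$\sum_\lambda|\co f\co b|\le C\|f\|_{H^1}\|b\|_{BMO}$$
for $f\in\Lc$. By density and Fatou's lemma this holds for all $f\in H^1$, which
proves \eqref{Sbound}.

For $f\in\Lc$, define
$$F_x(f,b)=(b(x)-b)f-\fS(f,b),\qquad\fR(f,b)(x)=T\big(F_x(f,b)\big)(x).$$
Since $F_x$ is bilinear for each $x$, the operator $\fR$ is subbilinear, and it
is bilinear if $T$ is linear. If $a$ is an atom related to $Q$, then
$F_x(a,b)=(b(x)-b_Q)a-h$ with $h=(b-b_Q)a+\fS(a,b)$. So, by \eqref{K} and
\eqref{second},
$$\|\fR(a,b)\|_{L^1}\le\|(b-b_Q)Ta\|_{L^1}+\|Th\|_{L^1}\le C\|b\|_{BMO}.$$
Lemma \ref{seminorm}, applied to $N(f)=\|\fR(f,b)\|_{L^1}$, gives
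\begin{equation}\label{Rbound}
\|\fR(f,b)\|_{L^1}\le C\|f\|_{H^1}\|b\|_{BMO}.
\end{equation}
As $|\fR(f,b)-\fR(g,b)|\le|\fR(f-g,b)|$, the map $\fR(\cdot,b)$ extends by
continuity to $H^1$. The extension still satisfies \eqref{Rbound}, and it is
still subbilinear (bilinear if $T$ is linear).

Finally let $f\in H^1$, and let $f_k\in\Lc$ tend to $f$ in $H^1$. The $k$-th term
in \eqref{ext} is
$$D_k(x)=T\big(F_x(f_k,b)+\fS(f,b)\big)(x).$$
If $T$ is linear, then $D_k=\fR(f_k,b)+T(\fS(f,b))$, and Theorem \ref{bil}
follows on letting $k\to\infty$. If $T=|T|$ is sublinear, then
$$|D_k-T(\fS(f,b))|\le\fR(f_k,b),\qquad|D_k-D_l|\le\fR(f_k-f_l,b).$$
By \eqref{Rbound}, the sequence $D_k-T(\fS(f,b))$ converges in $L^1$. Interlacing
two approximating sequences shows that the limit does not depend on $(f_k)$.
Letting $k\to\infty$ in the first inequality gives Theorem \ref{sub}.
\end{proof}

\section{Other definitions of the commutator}

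There are two situations in which \eqref{lit} has a direct meaning for functions
outside $\Lc$. We check that it agrees with \eqref{ext} in both.

\begin{Remark}
The grand maximal operator acts on distributions. For $f\in H^1$, the product
$b\times f$ of \cite{BIJZ} is the tempered distribution
$\varphi\mapsto\langle\varphi b,f\rangle$, the bracket being the duality between
$BMO$ and $H^1$. It depends continuously on $f$ and equals $bf$ when $f\in\Lc$.
Take $T=\fM$ in Section 6. For each $x$, the functions $F_x(f_l,b)+\fS(f,b)$ tend
to $b(x)f-b\times f$ in $\mathcal S'$. Since $g\mapsto\fM g(x)$ is lower
semicontinuous on $\mathcal S'$,
$$\big|\fM(b(x)f-b\times f)(x)-D_k(x)\big|\le\liminf_{l\to\infty}\fR(f_l-f_k,b)(x).$$
By Fatou's lemma, the right side has integral at most
$C\|f-f_k\|_{H^1}\|b\|_{BMO}$. Hence $[b,\fM](f)(x)=\fM(b(x)f-b\times f)(x)$
almost everywhere, and the space of Section 5 is exactly that of \cite{Ky}.
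\end{Remark}

\begin{Remark}
Let $T\in\mathcal K$ be of weak type $(1,1)$. For $g\in H^1$ with $bg\in L^1$,
put $E_bg(x)=T((b(x)-b)g)(x)$. If $b$ is bounded, $E_b$ is continuous from $L^1$
to $L^{1,\infty}$. So $E_bg=[b,T](g)$, and Corollary \ref{weak} gives
$$\|E_bg\|_{L^{1,\infty}}\le C\|g\|_{H^1}\|b\|_{BMO}.$$
For general $b$, apply this to $b_N=b\min(1,N/|b|)$, for which
$\|b_N\|_{BMO}\le2\|b\|_{BMO}$. The difference
$$|E_{b_N}g-E_bg|\le|b_N-b||Tg|+|T((b_N-b)g)|$$
tends to $0$ almost everywhere along a subsequence, so the same bound holds for
$b$. If $f\in H^1$ and $bf\in L^1$, the choice $g=f-f_k$ now shows that
$E_bf=\lim_kE_bf_k=[b,T](f)$.
\end{Remark}

\end{document}
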